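\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage[english]{babel}
\usepackage{bm}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\id}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Attraction/repulsion switching of wake-mediated forces beyond the linear flow approximation, and the critical wake at half filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wake-mediated interaction of impermeable obstacles in a driven gas with hard-core exclusion is analyzed within the full non-linear mean-field equation, for arbitrary obstacle size and driving field. For convex axisymmetric obstacles in two and three dimensions, the force at large separation is shown to be the product of the wake of one obstacle and a response vector of the other. It is proved that the lateral force is repulsive below half filling and attractive above it, for every alignment not parallel to the flow. For the parallel alignment the response is the concentration derivative of the one-body drag. At the switching point, the Coulomb dipole wake given by the linear theory is shown to fail in two dimensions for every obstacle. The obstacle removes a finite amount from the total current, and its wake decays as $|x|^{-1/3}$ both upstream and downstream, with an explicit self-similar profile.
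\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

A body exposed to a flowing medium changes the density of the medium around it, and any other body placed in this wake experiences an additional force. In Brownian systems this force is known as the non-equilibrium depletion interaction. It can be long-ranged and need not obey the action--reaction law \cite{dzubiella,khair,sriram}. In hard-core lattice gases, driven tracers leave algebraic wakes \cite{benichou} that can bind them into pairs or larger groups \cite{mejia,vasilyev}.

For fixed obstacles in a driven lattice gas, Kliushnychenko and Lukyanets found that the wake reverses its direction when the bath fraction $n_0$ passes through $1/2$ \cite{KL2014}, and that the interaction of two obstacles then changes sign \cite{KL}. Their evidence is of three kinds. The particle--hole symmetry relates the forces at $n_0$ and $1-n_0$, but it neither fixes their signs nor excludes other sign changes. Numerical solutions give the signs for selected sizes and fields. Finally, a linearization of the drift term gives a dipole--dipole interaction built on an anisotropic screened Coulomb potential, which turns into the ordinary Coulomb potential at $n_0=1/2$. The linearization needs a small density perturbation, so it does not cover the blockade regime, where a jam forms in front of the obstacle.

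Later studies of this model addressed impurity clusters \cite{KL2018,KL2020} and quasi-one-dimensional channels \cite{LK2023}, and a barrier in a strip was considered in \cite{cirillo}. The far-field interaction is still described there, when at all, by the linear theory. In active fluids, the force between distant bodies has been expressed through one-body response coefficients \cite{baek,granek}. We are not aware of a derivation of the force law and its sign for the non-linear driven gas.

In this paper we give such a derivation, for obstacles of any size and for any field. The main observation is that the stream function of the non-linear problem obeys a maximum principle, which fixes the sign of the wake. An exact reciprocity identity then converts the wake into a force. We also treat the switching point itself and show that, in two dimensions, the linear theory gives the wrong far field there, however weak the drive.

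The model is defined in Sec.~\ref{sec:model}. Section~\ref{sec:results} states the results on the one-body wake (Sec.~\ref{sec:wake}), the two-body force (Sec.~\ref{sec:force}), and half filling (Sec.~\ref{sec:half}). Section~\ref{sec:conclusion} summarizes them and lists what remains open. The proofs are given in Appendixes~\ref{A}--\ref{D}.

\section{\label{sec:model} Model}

We work in dimension $d=2$ or $3$, write $\br=(x,\by)$ and $r=|\br|$, and direct the dimensionless field $g>0$ along the unit vector $\be_x$. The obstacles occupy a set $\cK$ consisting of one or more disjoint, compact, smooth bodies. The gas fills the connected complement $\Omega$, and $\bnu$ is the unit normal on $\partial\cK$ pointing into the gas. For impermeable obstacles, the steady long-wavelength mean-field equation of Ref.~\cite{KL} is
\begin{equation}\label{eq:n}
 \nabla\cdot\bJ=0\ \text{ in }\Omega,\qquad \bJ\cdot\bnu=0\ \text{ on }\partial\cK,\qquad \bJ=-\nabla n+g\,n(1-n)\,\be_x .
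\end{equation}
A \textit{steady state} is a smooth solution with $0\le n\le1$ that tends uniformly to $n_0$ as $r\to\infty$. We put $\delta n=n-n_0$. Following \cite{dzubiella,KL}, the force on obstacle $j$ and the force exerted by obstacle 1 on obstacle 2 are
\begin{equation}\label{eq:force}
 \bff_j=-\oint_{\partial\cK_j}n\,\bnu,\qquad \bff_{21}=\bff_2-\bff_2^0 ,
\end{equation}
where $\bff_2^0$ is the force on obstacle 2 in the absence of obstacle 1. The one-body drag is denoted by $F_2(n_0)=\bff_2^0\cdot\be_x$.

It is convenient to use
\begin{equation}
 v=g(1/2-n),\qquad q=g(1/2-n_0),\qquad k=g/2,\qquad u=v-q=-g\,\delta n .
\end{equation}
Then $g\bJ=\nabla v+(k^2-v^2)\be_x$, and Eq.~(\ref{eq:n}) becomes
\begin{equation}\label{eq:v}
 \nabla^2v=(v^2)_x\ \text{ in }\Omega,\qquad \partial_\nu v+(k^2-v^2)\nu_x=0\ \text{ on }\partial\cK,\qquad |v|\le k,\qquad v\to q ,
\end{equation}
where subscripts on scalar functions denote derivatives. The particle--hole symmetry \cite{KL2014} reads
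\begin{equation}\label{eq:sym}
 v(x,\by)\mapsto-v(-x,\by),\qquad q\mapsto-q ,
\end{equation}
with the obstacles reflected in the plane $x=0$. It preserves the $x$-components of the forces and reverses their lateral components. For $q\ne0$, the Green's function of $-\nabla^2+2q\partial_x$ is
\begin{equation}\label{eq:G}
 G(\br)=e^{qx}Y(r),\qquad Y=\frac{K_0(|q|r)}{2\pi}\ \ (d=2),\qquad Y=\frac{e^{-|q|r}}{4\pi r}\ \ (d=3).
\end{equation}
No further approximation is made below.

\section{\label{sec:results} Non-linear wakes and switching of the interaction}

\subsection{\label{sec:wake} Steady state and wake of a single obstacle}

We first establish that the forces (\ref{eq:force}) are well defined (Appendix~\ref{A}).

\medskip
\textbf{Result 1.} \textit{A steady state exists for all $\cK$, $g>0$, and $0<n_0<1$. It is unique if $n_0\ne1/2$.}
\medskip

We call an obstacle \textit{regular} if it is convex and symmetric about an axis parallel to the field. This means mirror symmetry for $d=2$ and rotational symmetry for $d=3$. Disks and spheres of any radius are regular, and fore--aft symmetry is not required. The position of a regular obstacle is that of a fixed interior point of its axis. Let $\be$ be a unit vector at an angle $\theta\in[0,\pi]$ to $\be_x$, and let $\be_w=\sgn(q)\,\be_x$ be the direction of the wake.

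\medskip
\textbf{Result 2.} \textit{Let $n_0\neq1/2$, and place one regular obstacle at the origin. For every direction $\be$ there is a number $A(\be)>0$ such that}
\begin{equation}\label{eq:wake}
 \delta n(R\be)=\frac{A(\be)+o(1)}{g}\,G_x(R\be),\qquad R\to\infty .
\end{equation}
\medskip

Differentiating Eq.~(\ref{eq:G}) gives
\begin{equation}\label{eq:Gx}
 G_x(R\be)\simeq(q-|q|\cos\theta)\,G(R\be)\quad(\be\ne\be_w),\qquad G_x(R\be_w)\simeq-\sgn(q)\,\frac{d-1}{2R}\,G(R\be_w).
\end{equation}
Thus the dipole form found in \cite{KL} survives the blockade, with an amplitude that depends on direction and never vanishes. For $n_0<1/2$ the distant gas is depleted on the downstream axis and compressed in every other direction. For $n_0>1/2$ it is compressed on the upstream axis and depleted in every other direction. The proof is in Appendix~\ref{B}.

\subsection{\label{sec:force} Switching of the force between two obstacles}

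Place a regular obstacle 1 at the origin and a regular obstacle 2, not necessarily of the same shape, at $\bR=R\be$. Let $\delta n_1$ be the wake of obstacle 1 alone. For $0<\theta<\pi$, let $\be_\perp$ be the unit vector along the part of $\be$ perpendicular to the field.

\medskip
\textbf{Result 3.} \textit{Let $n_0\ne1/2$. For each $\be\ne-\be_w$ there is a vector $\bT(\be)$, determined by the one-body problem for obstacle 2, such that}
\begin{equation}\label{eq:main}
 \bff_{21}=\delta n_1(\bR)\,[\bT(\be)+o(1)],\qquad R\to\infty .
\end{equation}
\textit{Moreover:}

(a) \textit{$\bT(\be)\cdot\be_\perp>0$ for $0<\theta<\pi$.}

(b) \textit{$\bT(\be_w)=F_2'(n_0)\,\be_x$. For each obstacle and each $g$, there is $n_*>0$ such that $F_2'>0$ for $n_0<n_*$ and $F_2'<0$ for $n_0>1-n_*$.}

(c) \textit{For $\be=-\be_w$, $|\bff_{21}|=O(e^{-(2|q|-\varepsilon)R})$ for every $\varepsilon>0$.}
\medskip

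The vector $\bT$ is given by Eq.~(\ref{eq:Lambda}) of Appendix~\ref{C}, which contains the proof.

\textit{Transverse and oblique alignments.} Results 2 and 3(a) give
\begin{equation}\label{eq:lateral}
 \bff_{21}\cdot\be_\perp=\sgn(1/2-n_0)\,[C(\be)+o(1)]\,\frac{e^{-(|q|-q\cos\theta)R}}{R^{(d-1)/2}},\qquad C(\be)>0 .
\end{equation}
Hence distant obstacles repel each other laterally at every $n_0<1/2$ and attract each other at every $n_0>1/2$. The asymptotic force changes sign at half filling and at no other concentration, whatever the sizes, the field, and the angle. The transverse alignment computed in \cite{KL} is the case $\theta=\pi/2$.

\textit{Longitudinal alignment.} The obstacle lying in the wake of its partner experiences the force
\begin{equation}\label{eq:long}
 \bff_{21}\cdot\be_x=-[C_w\sgn(q)\,F_2'(n_0)+o(1)]\,R^{-(d+1)/2},\qquad C_w>0 ,
\end{equation}
while the force on the partner is exponentially small. This makes exact the explanation of drafting by reduced friction in the wake \cite{dzubiella,KL}. For $n_0<n_*$ the rear obstacle is drawn toward the front one. For $n_0>1-n_*$ the front obstacle is pushed away from the rear one. At intermediate concentrations the sign is that dictated by the slope of the one-body drag curve.

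\subsection{\label{sec:half} Critical wake at half filling}

At $n_0=1/2$ the linearized equation is the Laplace equation, and it predicts $\delta n\propto-x/r^2$ in two dimensions \cite{KL}. However, the current $gn(1-n)$ is now at its maximum. Every density deviation reduces it, so the gas beside the obstacle cannot compensate for the blocked flow by faster drift. To measure this, we define the current deficit $Q$ by
\begin{equation}\label{eq:Q}
 Q=g\int_{-\infty}^{\infty}\left[\frac g4-J_x(x,y)\right]\id y ,
\end{equation}
with $\bJ=0$ inside the obstacles.

\medskip
\textbf{Result 4.} \textit{Let $d=2$ and $n_0=1/2$, with arbitrary $\cK$ and $g>0$. In every steady state, $Q$ is finite, independent of $x$, and strictly positive. As $\lambda\to\infty$,}
\begin{equation}\label{eq:B}
 \lambda^{1/3}\,\delta n(\lambda x,\lambda^{2/3}y)\to-\frac{B(x,y)}{g},\qquad B(x,y)=\frac{3x}{y^2+c_Q|x|^{4/3}},\qquad c_Q=\left(\frac{9\pi}{2Q}\right)^{2/3},
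\end{equation}
\textit{uniformly on compact sets in $x\ne0$.}
\medskip

The proof, in Appendix~\ref{D}, needs neither convexity nor symmetry. On the axis,
\begin{equation}
 \delta n(x,0)\simeq-\frac{3\,\sgn(x)}{g\,c_Q\,|x|^{1/3}} ,
\end{equation}
in place of the $1/x$ decay of the linear theory. The obstacles enter only through $Q$, and the lateral tail $-3x/(gy^2)$ of the limiting profile does not depend on them at all.

The function $B^2$ is Barenblatt's source solution of the fast diffusion equation $(B^2)_x=B_{yy}$, with $x$ playing the role of time \cite{vazquez}. The same exponents $1/3$ and $2/3$ appear in the wake proposed for planar Navier--Stokes flow with a net force \cite{guillod}. The inequality $Q>0$ is a two-dimensional, mean-field counterpart of the slow-bond effect, in which an arbitrarily weak defect lowers the maximal current \cite{janowsky,basu}.

A formal estimate, which is not part of the proof, indicates where the dipole picture ends. For a disk of radius $a$ with $ga\ll1$, insert $v\approx\mu x/r^2$ with slowly varying $\mu$ into Eq.~(\ref{eq:D}) and neglect $Q$. This gives $\id\mu/\id\ln r=\mu^2/2$ with $\mu(a)=(ga/2)^2$. The dipole moment therefore grows with distance and becomes large at $r\sim a\exp[8/(ga)^2]$.

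\section{\label{sec:conclusion} Conclusion}

The following has been proved for the non-linear equation (\ref{eq:n}), at any obstacle size and field.

--- Away from half filling the steady state is unique, and the far wake of a regular obstacle is that of a screened dipole with a strictly positive, direction-dependent amplitude.

--- The force between distant regular obstacles factorizes into this wake and a one-body response. Its lateral component switches from repulsion to attraction exactly at $n_0=1/2$. In the longitudinal alignment the response is the slope of the drag curve.

--- At half filling in two dimensions, any obstacle produces a positive current deficit and a self-similar wake decaying as $|x|^{-1/3}$. The Coulomb dipole is never the true far field.

Several questions remain open. The force laws are asymptotic, and we have not estimated the separation at which they set in. We have not shown that the drag is monotone on each side of $n_0=1/2$, so the longitudinal sign is unconditional only near $n_0=0$ and $n_0=1$. At half filling we have determined the wake, but not the two-body force or the uniqueness of the state. All statements concern impermeable obstacles in the mean-field theory. In the stochastic two-dimensional gas, fluctuations are known to produce logarithmic corrections to transport \cite{beijeren,yau}.

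Within these limits, Eqs.~(\ref{eq:main}) and (\ref{eq:Lambda}) reduce the interaction of large, distant inclusions to one-body calculations, which may be useful for driven adsorbed layers and ionic conductors.

\appendix

\section{\label{A} Steady state and a priori estimates}

Throughout, $C$ and $c$ denote positive constants that may change from line to line. We use the maximum principle, including its strong form and Hopf's boundary lemma, and the standard local elliptic estimates \cite{GT}. In Appendixes~\ref{A}--\ref{C} the case $q<0$ follows from $q>0$ by Eq.~(\ref{eq:sym}).

\subsection{Existence}

We use Leray's method of invading domains \cite{galdi}. Let $|q|\le k$. In $\Omega\cap\{r<L\}$, impose $v=q$ at $r=L$ and replace $k^2-v^2$ by its positive part $\sigma(v)$. Since $\sigma$ is bounded and continuous, Schauder's fixed point theorem gives $v\in H^1$ with
\[
 \int[\nabla v+\sigma(v)\be_x]\cdot\nabla\varphi=0
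\]
for all $\varphi\in H^1$ vanishing at $r=L$. The choices $\varphi=(\pm v-k)_+$ give $|v|\le k$. Thus $v$ solves the original equation, and its derivatives are bounded away from the outer sphere, uniformly in $L$.

Take $\varphi=h(v)\xi(x)$ with $h(q)=0$, and define $H$ by $H'=2vh$, $H(q)=0$. Integration by parts gives
\begin{equation}\label{eq:energy}
 \int h'(v)|\nabla v|^2\xi+\int[h(v)v_x-H(v)]\,\xi'=\oint_{\partial\cK}[(k^2-v^2)h(v)+H(v)]\,\xi\nu_x .
\end{equation}
With $h=v-q$ and $\xi=1$, this bounds $\int|\nabla v|^2$. Next take $h=v(v-q)$, and let $\xi$ rise linearly from 0 to 1 across a slab $\Sigma=\{x_0<x<x_0+1\}$. We obtain $\int_\Sigma H\le C+\int_\Sigma|hv_x|$. Here
\[
 H=2(v-q)^2\int_0^1t\,[q+t(v-q)]^2\,\id t\ge c\,(v-q)^2(v^2+q^2),
\]
so $H$ dominates both $h^2$ and $(v-q)^4$ up to constants. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:apriori}
 \int|\nabla v|^2+\sup_\Sigma\int_\Sigma(v-q)^4\le C ,
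\end{equation}
where $C$ depends only on $k$ and the total surface area of the obstacles.

Along a sequence $L\to\infty$ we obtain a solution in $\Omega$ that obeys Eq.~(\ref{eq:apriori}). \textit{Any bounded solution obeying Eq.~(\ref{eq:apriori}) tends to $q$.} Indeed, $\nabla v$ is uniformly continuous and square integrable, so it tends to zero. If $|v-q|\ge\varepsilon$ along a sequence going to infinity, then $|v-q|\ge\varepsilon/2$ on arbitrarily large balls. This contradicts the slab bound, and existence is proved.

\subsection{Decay}

From now on let $0<q\le k$. Fix any $\gamma\in(0.9q,q)$, and put
\[
 \alpha=0.45\,(d-1),\qquad \omega(\br)=r^{-\alpha}e^{-\gamma(r-x)} .
\]
For any function $b(\br)$, direct differentiation gives
\begin{equation}
 \frac{\nabla^2\omega-b\,\omega_x}{\omega}=-\gamma\left(1-\frac xr\right)\left(b-2\gamma-\frac{2\alpha}r\right)-\frac{\gamma(d-1)-b\alpha x/r}{r}+\frac{\alpha(\alpha-d+2)}{r^2}.
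\end{equation}
Since $q>\gamma$ and $\gamma(d-1)>2q\alpha$, there are $\eta,\rho_0>0$ such that this expression is negative whenever $|b-2q|\le\eta$ and $r\ge\rho_0$. In a steady state, $\nabla^2u-2v\,u_x=0$ and $u\to0$. The maximum principle and the local estimates therefore give
\begin{equation}\label{eq:decay}
 |u|+|\nabla u|\le C\omega\quad\text{for large }r,\qquad |u|+|\nabla u|\le Ce^{-\gamma(r-x)}\quad\text{in }\Omega .
\end{equation}

\subsection{The adjoint problem}

Let $\cK_1$ and $\cK_2$ lie inside the balls of radius $\rho\ge\rho_0$ about $0$ and $\bR$. Write $\bz=\br-\bR$ and $z=|\bz|$. Let $b$ be smooth and bounded, with $|b-2q|\le\eta$ outside the two balls. Let $\phi$ and $\psi$ be smooth data supported in the second ball. We claim that for large $R$ the problem
\begin{equation}\label{eq:adj}
 \nabla^2Z+bZ_x=\phi\ \text{ in }\Omega,\qquad \partial_\nu Z=\psi\ \text{ on }\partial\cK
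\end{equation}
has a solution with
\begin{equation}\label{eq:Zbound}
 |Z|+|\nabla Z|\le Ce^{-\gamma(z+z_x)} ,
\end{equation}
where $z_x=\bz\cdot\be_x$. The constant is independent of $R$ and depends on $b$ only through $\sup|b|$.

To prove this, solve Eq.~(\ref{eq:adj}) with $Z=0$ on a very large sphere. Let $M_j$ be the maximum of $|Z|$ on the sphere of radius $\rho$ about obstacle $j$. The functions $\omega_1=\omega(-\br)$ and $\omega_2=\omega(-\bz)$ are supersolutions outside the two balls, so there
\[
 |Z|\le C_\rho(M_1\omega_1+M_2\omega_2),\qquad C_\rho^{-1}=\min_{r=\rho}\omega .
\]
Choose $\rho'>\rho$ such that $C_\rho\omega\le1/4$ for $r\ge\rho'$, and let $R>2\rho'$. In the ball of radius $\rho'$ about obstacle 1 the data vanish, so $|Z|$ is largest on its outer sphere. This gives both $M_1\le(M_1+M_2)/4$ and $M_1\le CM_2\,\omega_2(0)$.

In the ball of radius $\rho'$ about obstacle 2, subtract the solution with the same data that vanishes on the outer sphere. That solution is bounded by a constant, and the same argument gives $M_2\le C+(M_1+M_2)/4$. Hence $M_2\le C$ and $M_1\le C\omega_2(0)$. By the triangle inequality, $\omega_2(0)\,\omega_1(\br)\le Ce^{-\gamma(z+z_x)}$ outside the first ball. Removing the large sphere proves Eq.~(\ref{eq:Zbound}).

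The same proof applies when $\cK_1$ is absent, and then $|Z|\le C\omega_2$ at large $z$. By the maximum principle, this is the only solution that vanishes at infinity.

\subsection{Uniqueness and continuity}

The difference $V$ of two steady states $v,\tilde v$ satisfies $\nabla\cdot(\nabla V-bV\be_x)=0$ with $b=v+\tilde v$, and its flux through $\partial\cK$ is zero. Solve Eq.~(\ref{eq:adj}) with one ball containing all of $\cK$, with $\psi=0$, and with an arbitrary test function $\phi$. By Eqs.~(\ref{eq:decay}) and (\ref{eq:Zbound}), products of $V$, $Z$, and their gradients decay exponentially. Green's identity gives $\int V\phi=0$, so $V=0$. This completes Result 1.

We record a consequence. The bound (\ref{eq:apriori}) is uniform in $R$ and $q$. Therefore every local limit of steady states, taken as $R\to\infty$ near either obstacle or as $q$ tends to a value in $(0,k]$, is the unique steady state of the limiting problem. The maximum principle then gives the following uniform statement:
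\begin{equation}\label{eq:uniform}
 \text{for each $\eta>0$, eventually }|v-q|\le\eta\text{ outside balls of a fixed radius about the obstacles.}
\end{equation}

\section{\label{B} Stream function and one-body wake}

Let $0<q<k$, and let the obstacle be regular. By uniqueness, $v$ depends only on $x$ and $s=|\by|$. The meridian domain $\Pi=\{(x,s):s>0\}\setminus\cK$ is simply connected. By Eq.~(\ref{eq:v}), there is a function $\chi$ on it with
\begin{equation}\label{eq:chi}
 \chi_x=s^{d-2}v_s,\qquad \chi_s=s^{d-2}(v^2-q^2-v_x).
\end{equation}
On the axis $\chi_x=0$, and along the obstacle the boundary condition gives $\id\chi=(k^2-q^2)s^{d-2}\id s$. We can thus normalize $\chi$ so that
\[
 \chi=(k^2-q^2)\,\frac{s^{d-1}}{d-1}\ge0\quad\text{on }\partial\Pi .
\]
Differentiating Eq.~(\ref{eq:chi}), we find
\begin{equation}
 \chi_{xx}+\chi_{ss}-\frac{d-2}{s}\chi_s-2v\chi_x=0 .
\end{equation}
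This equation has no zeroth-order term, and $s^{d-1}$ also solves it. The second relation in Eq.~(\ref{eq:chi}) shows that $\chi=o(s^{d-1})$ uniformly as $r\to\infty$. Applying the maximum principle to $\chi+\varepsilon s^{d-1}$ and letting $\varepsilon\to0$, we get $\chi\ge0$. Hence $\chi>0$ in $\Pi$.

Integrating $\chi_x$ from $x=-\infty$ and using Eq.~(\ref{eq:decay}) gives $s^{2-d}\chi\le C(1+r)e^{-\gamma(r-x)}$. In the strip directly behind the obstacle this bound follows instead from the expression for $\chi_s$. We may therefore define
\begin{equation}
 p(x,s)=\int_s^\infty t^{2-d}\chi(x,t)\,\id t>0 .
\end{equation}
Equation (\ref{eq:chi}) gives $p_x=-u$ and $\nabla^2p=-2qu-u^2$, that is,
\begin{equation}
 (-\nabla^2+2q\partial_x)\,p=u^2\ge0 .
\end{equation}
Since $G\to0$ at infinity, the maximum principle yields
\begin{equation}\label{eq:lower}
 p\ge c\,G\quad\text{for large }r .
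\end{equation}
Cut $p$ off smoothly near the obstacle, and let $S$ be the result of applying $-\nabla^2+2q\partial_x$ to it. Then $S=u^2$ outside a ball. The growth bound above makes the surface terms in Green's formula vanish, so for large $r$
\begin{equation}\label{eq:conv}
 p=G*S,\qquad u=-G_x*S,\qquad |S|\le Ce^{-2\gamma(r-x)} .
\end{equation}

\textit{Directions $\be\ne\be_x$.} Put $P_\be(\bz)=\exp[q(\be_x-\be)\cdot\bz]$. For fixed $\bz$, the ratio $G(R\be+\bz)/G(R\be)$ and its gradient tend to $P_\be$ and $\nabla P_\be$. Since $|R\be+\bz|\ge R+\be\cdot\bz$, we also have
\begin{equation}\label{eq:ratio}
 \frac{(G+|\nabla G|)(R\be+\bz)}{G(R\be)}\le C(1+z)^{(d-1)/2}P_\be(\bz)\qquad\text{if }|R\be+\bz|\ge1 .
\end{equation}
The product $S(\br)P_\be(-\br)$ decays exponentially, because $|(2\gamma-q)\be_x+q\be|<2\gamma$. The unit ball around the singularity of $G$ contributes $O(e^{-2\gamma R(1-\cos\theta)})=o(G(R\be))$ to Eq.~(\ref{eq:conv}). Dominated convergence now gives
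\begin{equation}\label{eq:far}
 \frac{p(R\be)}{G(R\be)}\to A(\be)=\int S(\br)P_\be(-\br)\,\id\br,\qquad \frac{u(R\be+\bz)}{G(R\be)}\to-q(1-\cos\theta)A(\be)P_\be(\bz).
\end{equation}
By Eq.~(\ref{eq:lower}), $A(\be)>0$. The same bounds show that $|u|\le CG$ in every closed cone not containing $\be_x$.

\textit{Direction $\be=\be_x$.} We iterate the convolution, as is done for Oseen wakes \cite{galdi}. For $r\ge1$, Eq.~(\ref{eq:G}) gives
\[
 |G_x|\le Cr^{-(d+1)/2}(1+r-x)e^{-q(r-x)} .
\]
The transverse integral $\int|G_x|\,\id\by$ is at most $C/(1+x)$ for $x>0$ and $Ce^{qx}$ for $x<0$. Let $U(x)=\sup_{x'\ge x}|u(x',\by')|$. Splitting Eq.~(\ref{eq:conv}) at $x'=x/2$, we have for large $x$
\begin{equation}\label{eq:boot}
 |u(x,\by)|\le Cx^{-(d+1)/2}\int_{x'<x/2}|S|+C\,U(x/2)^2\ln x .
\end{equation}
By Eq.~(\ref{eq:decay}), $U\le Cx^{-\alpha}$ and $\int_{x'<x/2}|S|\le Cx^{(d+1)/2-2\alpha}$. Hence $U\le Cx^{-2\alpha}\ln x$. For small $\varepsilon>0$ it follows that
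\[
 \int u^2\,\id\by\le U^{2-\varepsilon}\int|u|^\varepsilon\,\id\by\le Cx^{-1.2(d-1)} ,
\]
so $S$ is integrable. Since $4\alpha>(d+1)/2$, the last term in Eq.~(\ref{eq:boot}) is $o(x^{-(d+1)/2})$, and $U\le Cx^{-(d+1)/2}$. Dominated convergence in the region $x'<R/2$ gives, locally uniformly in $\bz$,
\begin{equation}\label{eq:axis}
 \frac{u(R\be_x+\bz)}{G_x(R\be_x)}\to-A(\be_x),\qquad A(\be_x)=\int S .
\end{equation}
The transverse integral of $G$ is at most $C\min(1,e^{qx})$, so the region $x'>R/2$ contributes only $O(R^{-d})$ to $p(R\be_x)$. Thus $p/G\to A(\be_x)$ on the axis, and Eq.~(\ref{eq:lower}) again gives $A(\be_x)>0$. This proves Result 2.

By the local estimates, Eqs.~(\ref{eq:far}) and (\ref{eq:axis}) also hold for first derivatives in $\bz$. In every direction, therefore,
\begin{equation}\label{eq:plane}
 u(R\be+\bz)/u(R\be)\to P_\be(\bz)\quad\text{locally in }C^1 .
\end{equation}

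\section{\label{C} Reciprocity identity and two-body force}

\subsection{An exact identity}

Let $0<q<k$. Denote by $u$ the two-body perturbation and by $u_1,u_2$ the one-body perturbations. Put
\[
 W=u-u_1-u_2,\qquad b=2q+u+u_1+u_2,\qquad I[w]=\partial_\nu w-(2qw+w^2)\nu_x .
\]
Subtracting the three equations shows that the vector field
\[
 \nabla W-(bW+2u_1u_2)\,\be_x
\]
is divergence free in $\Omega$. Its normal component is $-I[u_1]$ on $\partial\cK_2$ and $-I[u_2]$ on $\partial\cK_1$. All terms that are non-linear in $W$ have been absorbed into $b$.

By Eq.~(\ref{eq:uniform}), $b$ meets the conditions for Eq.~(\ref{eq:adj}) at large $R$. Fix a unit vector $\bt$. Let $Z_R$ solve Eq.~(\ref{eq:adj}) with $\phi=0$, with $\psi=-\bnu\cdot\bt$ on $\partial\cK_2$, and with $\psi=0$ on $\partial\cK_1$. Multiply the divergence by $Z_R$ and integrate by parts twice. The terms at infinity vanish by Eqs.~(\ref{eq:decay}) and (\ref{eq:Zbound}). Since $g\bff_{21}=\oint_{\partial\cK_2}(u_1+W)\bnu$, we obtain
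\begin{equation}\label{eq:exact}
 g\,\bff_{21}\cdot\bt=\oint_{\partial\cK_2}\bigl(u_1\,\bnu\cdot\bt+Z_R\,I[u_1]\bigr)+2\int_\Omega u_1u_2\,\partial_xZ_R+\oint_{\partial\cK_1}Z_R\,I[u_2].
\end{equation}
The same two bounds give $|u_2\,\partial_xZ_R|\le Ce^{-2\gamma z}$, and show that the last term is $O(e^{-2\gamma R})$.

For $\theta=\pi$ we have $r-x\ge2(R-z)_+$. Then Eq.~(\ref{eq:exact}) is $O(R^de^{-2\gamma R})$, which proves Result 3(c), since $\gamma$ may be taken arbitrarily close to $q$.

\subsection{The limit of large separation}

In the variable $\bz$, the drift $b$ tends locally to $2v_2=2(q+u_2)$. Hence $Z_R$ tends locally in $C^1$ to the unique decaying solution of
\begin{equation}\label{eq:Z}
 \nabla^2Z+2v_2Z_x=0\ \text{ outside }\cK_2,\qquad \partial_\nu Z=-\bnu\cdot\bt\ \text{ on }\partial\cK_2 .
\end{equation}
Define the linear functional
\begin{equation}\label{eq:Lambda}
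 \Lambda[w]=\oint_{\partial\cK_2}\bigl[w\,\bnu\cdot\bt+Z(\partial_\nu w-2qw\nu_x)\bigr]+2\int w\,u_2Z_x ,\qquad \bT(\be)\cdot\bt=-\Lambda[P_\be].
\end{equation}
We divide Eq.~(\ref{eq:exact}) by $u_1(\bR)$ and pass to the limit using Eq.~(\ref{eq:plane}). Only the volume integral needs a dominating bound.

For $0<\theta<\pi$, take $\gamma>q\sin(\theta/2)$ and put $\kappa=\frac12\sin\theta$. If $z\le\kappa R$, the point lies in a cone that avoids $\be_x$. Then Eq.~(\ref{eq:ratio}) gives
\[
 |u_1|\le CG(\bR)(1+z)^{(d-1)/2}e^{2qz\sin(\theta/2)} ,
\]
and this is integrable against $e^{-2\gamma z}$. For $z>\kappa R$, Eq.~(\ref{eq:decay}) gives $|u_1|\le Ce^{-\gamma R(1-\cos\theta)+2\gamma z\sin(\theta/2)}$. That region contributes at most
\[
 C\exp\{-\gamma R(1-\cos\theta)-\gamma\kappa R[1-\sin(\theta/2)]\},
\]
which is $o(G(\bR))$ if $\gamma$ is close enough to $q$. The last term of Eq.~(\ref{eq:exact}) is also $o(G(\bR))$.

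For $\theta=0$, we have $|u_1|\le C|u_1(\bR)|$ when $z<R/2$, and the remaining region is exponentially small. In both cases $g\,\bff_{21}\cdot\bt/u_1(\bR)\to\Lambda[P_\be]$. Since $u_1=-g\,\delta n_1$, this is Eq.~(\ref{eq:main}).

\subsection{Sign of the lateral response}

Let $0<\theta<\pi$ and $\bt=\be_\perp$, and regard $Z$ as a function of $\bz$. Green's formula for Eq.~(\ref{eq:Z}) with the function $G(R\be+\bz)$ gives $Z(-R\be)=\Lambda[G(R\be+\,\cdot\,)]$. By Eq.~(\ref{eq:ratio}) and the bound $|u_2Z_x|\le Ce^{-2\gamma z}$,
\begin{equation}\label{eq:recip}
 \bT(\be)\cdot\be_\perp=-\lim_{R\to\infty}\frac{Z(-R\be)}{G(R\be)} .
\end{equation}
By uniqueness, $Z$ is odd under reflection in the plane $\bz\cdot\be_\perp=0$. On the side $\bz\cdot\be_\perp>0$, convexity and symmetry give $\partial_\nu Z=-\bnu\cdot\be_\perp\le0$, not identically zero. The maximum principle implies $Z>0$ on that side.

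It remains to show that the limit is not zero. Let $\be'$ be the mirror image of $-\be$, and take a narrow closed cone about $\be'$ on the positive side. In this cone $u_2$ is exponentially small. Choose a smooth function $\Psi$ of the direction that equals 1 at $\be'$ and $-1$ on the lateral boundary of the cone. Put
\[
 \underline Z=G(-\bz)\left[\Psi(\bz/z)+\frac mz\right].
\]
Since $Y'/Y\to-q$, differentiation gives
\[
 \frac{\nabla^2\underline Z+2v_2\underline Z_x}{G(-\bz)}=\frac{\nabla_S^2\Psi+2qm+o(1)}{z^2},
\]
where $\nabla_S^2$ is the angular Laplacian. Fix $m$ with $2qm>\max|\nabla_S^2\Psi|$. Then $\underline Z$ is a subsolution for $z\ge z_0$, with $z_0>m$ large. It is negative on the lateral boundary and vanishes at infinity. On the cap $z=z_0$ we have $Z\ge c\underline Z$ for some $c>0$, so this inequality holds throughout the truncated cone. Thus $-Z(-R\be)=Z(R\be')\ge cG(R\be)$, and Eq.~(\ref{eq:recip}) proves Result 3(a).

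\subsection{Longitudinal response}

For $\be=\be_x$ we have $P_\be=1$, and the lateral components of $\bT$ vanish by symmetry. Take $\bt=\be_x$. The derivation of Eq.~(\ref{eq:exact}) also applies with obstacle 1 absent, with $u_1$ equal to a small constant $\varepsilon$, and with $q+u$ equal to the one-body state whose limit is $q+\varepsilon$. In that case $W$ still decays as in Eq.~(\ref{eq:decay}), and the left-hand side is $g$ times the change in the drag. Divide by $\varepsilon$ and let $\varepsilon\to0$, using Eq.~(\ref{eq:uniform}). We obtain $g\,\id F_2/\id q=\Lambda[1]$, that is, $F_2'(n_0)=-\Lambda[1]=\bT(\be_x)\cdot\be_x$.

By Appendix~\ref{A}, $\Lambda[1]$ is continuous in $q\in(0,k]$. At $q=k$ we have $u_2=0$, so $-\Lambda[1]=2k\oint Z\nu_x$, with $\nabla^2Z+2kZ_x=0$. Multiply this equation by $(e^{2kZ}-1)/2k$ and integrate. The terms at infinity vanish because $2\alpha>(d-1)/2$, and the result is
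\[
 \oint_{\partial\cK_2}Z\nu_x=\int e^{2kZ}|\nabla Z|^2>0 .
\]
Hence $F_2'>0$ near $n_0=0$. Applying this to the reflected obstacle gives $F_2'<0$ near $n_0=1$, which completes Result 3(b).

\section{\label{D} Self-similar wake at half filling}

Let $d=2$ and $q=0$, let $v$ be any steady state, and let $\cK\subset\{r<a\}$.

\subsection{Pointwise bounds}

For $|\beta|<\pi/2$ put $t=-(x\cos\beta+y\sin\beta)-a$. In the half-plane $t>0$, the function $w=\varepsilon\coth(\varepsilon t\cos\beta)$ solves $\nabla^2w=(w^2)_x$ and has $w_x>0$. The difference $V=v-w$ obeys
\[
 \nabla^2V-2vV_x-2w_xV=0 ,
\]
so it has no positive interior maximum. It is negative near $t=0$ and at infinity, and therefore $v\le w$. Letting $\varepsilon\to0$ gives $v\le1/(t\cos\beta)$.

At a given point, choose $(\cos2\beta,\sin2\beta)=-\br/r$. Then $t\cos\beta\ge(r-x)/2-a$. Together with $|v|\le k$ and Eq.~(\ref{eq:sym}), this yields
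\begin{equation}\label{eq:pointwise}
 -\frac{C}{1+r+x}\le v\le\frac{C}{1+r-x}.
\end{equation}
In the sector $|y|\ge2|x|$, the local estimates on disks of radius $r/10$ then give $\nabla v=O(r^{-2})$ and second derivatives $O(r^{-3})$. Consequently the integral (\ref{eq:Q}) converges, and by current conservation it does not depend on $x$. Explicitly,
\begin{equation}\label{eq:Qv}
 Q=\int_{\Omega_x}(v^2-v_x)\,\id y+k^2|\cK_x| ,
\end{equation}
where $\Omega_x$ and $\cK_x$ are the cross sections at $x$. For large $x>0$ we also have
\begin{equation}\label{eq:tails}
 N(\pm x)\equiv\int v(\pm x,y)^2\,\id y\le C\sqrt x,\qquad |v(x,y)-v(-x,y)|\le\frac{C_1x}{y^2}.
\end{equation}
The second inequality follows from Eq.~(\ref{eq:pointwise}) for $|y|\le2x$ and from the gradient bound for $|y|>2x$.

\subsection{Positivity of the current deficit}

We first show that the total drag is non-negative. The strong maximum principle and Hopf's lemma give $\sup|v|<k$. We may thus use Eq.~(\ref{eq:energy}) in $\Omega$ with $h=\operatorname{artanh}(v/k)$, for which $(k^2-v^2)h+H=kv$. Take $\xi=\xi_0(x/L)$, where $\xi_0$ is an even cutoff, equal to 1 near zero and non-increasing in $|x|$.

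After one integration by parts, Eq.~(\ref{eq:tails}) gives $\int hv_x\xi'=O(L^{-1/2})$. The function $H$ has the sign of $v$ and is $O(|v|^3)$. So $-H\xi'$ is negative only where $xv<0$, and there $|v|\le C/r$ by Eq.~(\ref{eq:pointwise}). That contribution tends to zero as $L\to\infty$. Hence $\oint v\nu_x\ge0$.

For $x>a$ put $D(x)=\int[v(x,y)-v(-x,y)]\,\id y$. Integrating Eq.~(\ref{eq:Qv}) from $-x$ to $x$ gives
\begin{equation}\label{eq:D}
 D(x)=\oint_{\partial\cK}v\nu_x+k^2|\cK|+\int_{\Omega\cap\{|x'|<x\}}v^2-2Qx,\qquad D'(x)=N(x)+N(-x)-2Q .
\end{equation}
Suppose that $Q\le0$. Then $D>0$ and $D'\ge N(x)+N(-x)$. Split the integral defining $D$ at $|y|=\ell$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:tails}) give
\[
 D\le(4\ell D')^{1/2}+\frac{2C_1x}{\ell}.
\]
With $\ell=4C_1x/D$ this becomes $D'\ge D^3/(64C_1x)$, or
\[
 (D^{-2})'\le-\frac{1}{32C_1x}.
\]
A positive function cannot satisfy this for all large $x$. Therefore $Q>0$.

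\subsection{Convergence to the profile}

The function $B$ of Eq.~(\ref{eq:B}) satisfies $(B^2)_x=B_{yy}$, $\int B^2\,\id y=Q$, and $|B_x|\le B/x$ for $x>0$. We compare $v$ with $B$ by the $H^{-1}$ method familiar from non-linear diffusion \cite{vazquez2}. For $x>a$ put $w=v-B$ and
\[
 X(x,y)=\int_{-\infty}^y(v^2-v_x-B^2)\,\id y' .
\]
By Eq.~(\ref{eq:Qv}), $X=O(1/|y|)$ as $y\to\pm\infty$. The equations for $v$ and $B$ give $X_x=w_y$. Hence
\begin{equation}\label{eq:Hminus}
 \frac{\id}{\id x}\int\frac{X^2-w^2}{2}\,\id y=-\int w^2(v+B)\,\id y+\int wB_x\,\id y .
\end{equation}
By Eq.~(\ref{eq:tails}), $\int w^2\,\id y\le C\sqrt x$, so the last integral is $O(x^{-3/4})$. By Eq.~(\ref{eq:pointwise}), $v+B\ge|w|-C/x$. Integrating Eq.~(\ref{eq:Hminus}) from a fixed large $x_0$ to $L$, we find
\begin{equation}\label{eq:L3}
 \int_{x_0}^L\!\int|v-B|^3\,\id y\,\id x\le C\sqrt L .
\end{equation}
Put $v_\lambda(x,y)=\lambda^{1/3}v(\lambda x,\lambda^{2/3}y)$. This scaling leaves $B$ invariant. So Eq.~(\ref{eq:L3}) gives $\iint|v_\lambda-B|^3=O(\lambda^{-1/6})$ on every strip $0<x_1<x<x_2$.

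It remains to make the convergence uniform. Let $\xi(x)=\xi_1(x/\lambda)$, with $\xi_1\ge0$ smooth and compactly supported in $(0,\infty)$. Multiplying the equation by $v\xi$ and by $v_x\xi$ gives
\[
 \int|\nabla v|^2\xi=\frac12\int v^2\xi''+\frac23\int v^3\xi',\qquad 2\int v\,v_x^2\,\xi=\frac12\int(v_y^2-v_x^2)\,\xi' .
\]
By Eq.~(\ref{eq:L3}), the integral of $|v|^3$ over the support of $\xi$ is $O(\lambda^{2/3})$. The first identity thus gives $\int|\nabla v|^2\xi=O(\lambda^{-1/3})$ for every such $\xi_1$. The second, together with $v\ge-C/x$, gives $\int|v|v_x^2\,\xi=O(\lambda^{-4/3})$. In the scaled variables these bounds read
\[
 \iint\left[(\partial_yv_\lambda)^2+|v_\lambda|\,(\partial_xv_\lambda)^2\right]\le C
\]
on every such strip.

Let $\Theta(s)=\int_0^s\min(1,|t|^{1/2})\,\id t$, an increasing Lipschitz homeomorphism of the line. The functions $\Theta(v_\lambda)$ have locally bounded Dirichlet integrals. On every disk they take their extreme values on the boundary, because $v$ obeys the maximum principle. We now use Lebesgue's oscillation argument. The squared oscillation on a circle of radius $\rho$ is at most $2\pi\rho\oint|\nabla\Theta(v_\lambda)|^2$. Dividing by $\rho$ and integrating over $\delta<\rho<\delta_0$ bounds the squared oscillation on the disk of radius $\delta$ by $C/\ln(\delta_0/\delta)$.

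The family is therefore locally equicontinuous, and its convergence in $L^3$ implies that $v_\lambda\to B$ locally uniformly in $x>0$. The symmetry (\ref{eq:sym}) preserves $Q$ and gives the same conclusion for $x<0$. This proves Result 4.

\end{document}
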